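\documentclass{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pf}{\mathop{\mathrm{pf}}}
\newcommand{\ext}{\mathop{\mathrm{ext}}}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{tabular}{p{12mm}p{102mm}}
\multicolumn{2}{l}{\textsc{#1}}\\ \textsl{Input:} & #2\\ \textsl{Task:} & #3
\end{tabular}}\end{center}}

\begin{document}

\title{Parameterized Minimum Weight Monomial Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Many optimization algorithms encode the solutions of a problem as monomials of a determinant, or of a sum of determinants, and record weights in the exponent of an extra variable. Their running time is therefore polynomial in the weights rather than in the bit length of the weights. Gutin, Wahlstr\"om and Yeo (2013) met this obstacle for the Rural Postman Problem and asked whether it can be removed. We remove it for a large class of such algorithms at once. We prove that a minimum weight monomial of $\det(A_0+\sum_i x_iA_i)$, for weights given in binary, can be found by a randomized algorithm which is fixed-parameter tractable (FPT) in the largest rank of $A_1,\dots,A_m$, provided the characteristic is zero or exceeds that rank. The algorithm uses only evaluations, and it applies equally to polynomials whose derivatives obey a quadratic dimension bound of Nechiporuk--Kalorkoti type. This bound survives sieving. As a consequence, the following problems are randomized FPT for arbitrary nonnegative integral weights: shortest path, and cheapest perfect matching, spanning a linear matroid of rank $k$ over characteristic two; shortest cycle through $k$ given edges; and Rural Postman with $k$ components.
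\end{abstract}

\section{Introduction}

We write $[m]=\{1,\dots,m\}$ and $\N=\{0,1,\dots\}$. An \emph{index} is a vector $\nu\in\N^m$. Its \emph{order} is $|\nu|=\sum_i\nu_i$ and its \emph{support} is $\{i:\nu_i>0\}$. Indices are compared coordinatewise, and a subset of $[m]$ is identified with its characteristic vector. For a polynomial $f$ in $x=(x_1,\dots,x_m)$, let $\partial^\nu f$ be the result of differentiating $f$ exactly $\nu_i$ times in $x_i$, for every $i$. Given weights $w\in\N^m$, the \emph{weight} of the monomial $x^\nu$ is $\sum_iw_i\nu_i$. All weights are written in binary. Randomized algorithms may err with probability at most $1/3$, and $O^*$ hides a fixed polynomial in the length of the input.

We study the following problem.

\problem{Minimum Weight Monomial (MWM)}
{A polynomial $f(x_1,\dots,x_m)$ over a finite field $F$, which can be evaluated over extensions of $F$, and weights $w\in\N^m$.}
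{Find a monomial of minimum weight among those with a nonzero coefficient in $f$, or report that $f=0$.}

The usual method substitutes $a_iz^{w_i}$ for $x_i$, with $a_i$ random, and interpolates in $z$; see, e.g., \cite{CGM,MVV}. This takes time exponential in the bit length of the weights, and the limitation is inherited by the parameterized algorithms built on the method.

A prominent case is the \textsc{Rural Postman Problem}, which asks for a closed walk through a set $R$ of required edges whose weight exceeds that of $R$ by at most $\ell$. Let $k$ be the number of components formed by $R$. Frederickson \cite{Fre} solved the problem in time $n^{O(k)}$, and Sorge \emph{et al.} \cite{Sorge} asked whether it is \emph{fixed-parameter tractable (FPT)}, that is, solvable in time $O^*(h(k))$ for some function $h$. Gutin, Wahlstr\"om and Yeo \cite{GWY} gave a randomized $O^*(2^k)$ algorithm for polynomially bounded $\ell$. Their first open question is whether the bound on $\ell$ can be dropped, and they point out that many algebraic algorithms share it. Other examples are the algorithms for conjoining matchings \cite{GWY,MP}, for a shortest cycle through specified elements \cite{BHT}, and for paths and matchings under colour or matroid constraints \cite{EKW,FGKSS}.

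MWM is known to be solvable in polynomial time for an explicitly given determinant $\det(A_0+\sum x_iA_i)$ in which $A_1,\dots,A_m$ have rank one, by weighted matroid intersection \cite{Lawler}. The same holds for a Pfaffian in which they have rank two, by the weighted linear matroid parity algorithm of Iwata and Kobayashi \cite{IK}. Hirai and Ikeda \cite{HI} treat the variant with noncommuting variables. These algorithms rest on duality theorems. They do not apply to a sieve, where the lightest terms of the summands are meant to cancel. Stoian \cite{Stoian} removes the dependence on the weights from several algebraic algorithms when the set of weights has small doubling.

In Section~\ref{sec:mwm} we call $f$ \emph{$s$-tame} if, for every set $I$ of variables, its first derivatives in the other variables span a space of dimension at most $s|I|^2$ in a suitable sense. Our main result, Theorem~\ref{thm:main}, says that MWM is randomized FPT for $s$-tame polynomials of degree at most $r$ in each variable, with parameter $r+s$, whenever the characteristic exceeds $r$. In particular, it covers multilinear polynomials over every finite field. Determinants with coefficient matrices of bounded rank are tame (Lemma~\ref{lem:det}), and so are their sums. In Section~\ref{sec:app} we deduce that the postman, matching and path problems above are randomized FPT with arbitrary weights. This answers the first question of \cite{GWY} as far as fixed-parameter tractability is concerned. We do not retain the running time $O^*(2^k)$, and we do not answer their second question, on derandomization.

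The algorithm introduces the weights one bit at a time, as in scaling algorithms for network problems \cite{Gabow}. It keeps only the first few terms in $z$ of $f(z^{c_1}x_1,\dots,z^{c_m}x_m)$, where $c$ is the current weight vector. Doubling $c$ replaces $z$ by $z^2$, which doubles the known precision at no cost. Increasing one weight by one loses little precision, but derivatives of order $j$ after this step depend on derivatives of order up to $j+r$ before it. The heart of the proof is that the lost orders can be recovered. All derivatives of bounded order at a random point can be computed from those supported in one of polynomially many sets of bounded size.

Several ingredients have earlier sources. Tameness is a form of Kalorkoti's algebraic version \cite{Kal} of Nechiporuk's method \cite{Nech}, and Hrube\v{s} and Joglekar \cite{HJ} used that method for lower bounds on determinants. Recovering an entry of a matrix of low rank from the other entries is the flat extension idea \cite{CF}. Our sampling argument is in the style of Clarkson \cite{Clarkson}, and our covering argument is a simple instance of the container method \cite{KW}. That a lower bound proof can yield a learning algorithm was shown for Boolean circuits by Carmosino \emph{et al.} \cite{CIKK}. A single read-once determinant is learned by different means in \cite{ACGGRS}.

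Section~\ref{sec:dis} lists some open problems.

\section{Parameterized Minimum Weight Monomial}\label{sec:mwm}

\subsection{Tame polynomials}

Let $f$ be a polynomial over a field $K$ and let $\emptyset\ne I\subseteq[m]$. Let $K_I$ be the field of rational functions over $K$ in the variables $x_i$, $i\notin I$. For $d\ge1$, let $\dim_d(f,I)$ be the dimension over $K_I$ of the span of
\[
\{\partial^Sf:\ S\subseteq[m]\setminus I,\ |S|=d\}.
\]
For a positive integer $s$, we say that $f$ is \emph{$s$-tame} if $\dim_1(f,I)\le s|I|^2$ for all $I$.

The number $\dim_d(f,I)$ is the rank of the matrix which lists the coefficients of the $\partial^Sf$ as polynomials in $x_i$, $i\in I$. Hence it has the following properties.
\begin{description}
\item[D1] $\dim_d(f+f',I)\le\dim_d(f,I)+\dim_d(f',I)$.
\item[D2] It does not change when $K$ is extended. If the coefficients of $f$ are polynomials in some further indeterminates, it does not increase when these are given values.
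\item[D3] It does not increase when $f$, or any of its variables, is multiplied by a constant.
\end{description}
For (D3), nonzero constants do not change the rank, and the constant zero is then covered by (D2).

\begin{lemma}\label{lem:det}
If $A_1,\dots,A_m$ have rank at most $r$, then $f=\det(A_0+\sum_ix_iA_i)$ is $(r^2+1)$-tame and has degree at most $r$ in each variable.
\end{lemma}
\begin{proof}
By (D2) we may assume that the entries of $A_0$ are independent indeterminates. Then $B=A_0+\sum_{i\notin I}x_iA_i$ is invertible over $K_I$. Write $\sum_{i\in I}x_iA_i=UXV^T$, where $U,V$ are constant and $X$ is diagonal with each $x_i$, $i\in I$, occurring $r$ times. With $G=V^TB^{-1}U$ and $\Gamma=\det(1+XG)$ we have $f=\Gamma\det B$. This gives the degree bound. Both $\det B$ and the entries of $G$ lie in $K_I$. So by the chain rule, every derivative $\partial f/\partial x_e$, $e\notin I$, is a $K_I$-linear combination of $\Gamma$ and of its $r^2|I|^2$ derivatives with respect to the entries of $G$.
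\end{proof}

\subsection{The ``missing corner'' rule}

Until the end of Subsection~\ref{sec:fast} we fix the following objects: a finite field $F$ of characteristic greater than $r\ge1$; a polynomial $g\in F[z,x]$ which has degree at most $r$ in each $x_i$ and is $s$-tame over $F(z)$; an integer $N\ge1$; and a point $a\in E^m$, where $E$ is a finite extension of $F$. The \emph{value} of an index $\nu$ is
\[
D(\nu)=(\partial^\nu g)(z,a)\bmod z^N .
\]
Note that $D(\nu)=0$ if some $\nu_i$ exceeds $r$.

A \emph{frame} is a tuple $(O,S,I,Y)$, where $O$ and $I$ are disjoint subsets of $[m]$, $\emptyset\ne S\subseteq O$ and $\emptyset\ne Y\subseteq I$. Its matrix has a row for every $|S|$-subset $S'$ of $O$, a column for every $|Y|$-subset $Y'$ of $I$, and entries $\partial^{S'+Y'}g$. The frame is \emph{valid} if, modulo $z^N$ and with coefficients in $F(x)[z]$, row $S$ is a linear combination of the other rows and column $Y$ is a linear combination of the other columns.

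\begin{lemma}\label{lem:few}
Fix $O$, $I$ and the sizes $d=|S|$ and $|Y|$, and let $\rho=\dim_d(g,I)$. One can mark at most $\rho$ rows and at most $\rho$ columns so that $(O,S,I,Y)$ is valid whenever $S$ and $Y$ are unmarked.
\end{lemma}
\begin{proof}
A linear relation among the $\partial^{S'}g$ whose coefficients do not involve $x_i$, $i\in I$, is preserved by every $\partial^{Y'}$. Thus the matrix has rank at most $\rho$ over $F(x)(z)$. While more than $\rho$ rows remain, take a linear relation among them and divide it by a coefficient of least order at $z=0$. This expresses one row through the other remaining rows, with coefficients in $F(x)[[z]]$. Discard that row. Mark the rows which remain at the end. Every unmarked row is a combination of marked rows over $F(x)[[z]]$, and we may reduce the coefficients modulo $z^N$. The columns are treated in the same way.
\end{proof}

By comparing coefficients of $z^0,\dots,z^{N-1}$, each of the two conditions for validity becomes the solvability over $F(x)$ of a linear system $Mu=b$. This system has at most $2^mN$ equations, and its entries are polynomials in $F[x]$ of degree at most $rm$. We call $a$ \emph{generic} for $(g,N)$ if $g(0,a)\ne0$ and, for both systems of every frame, the substitution $x=a$ preserves the ranks of $M$ and of $(M\,|\,b)$. \emph{From now on we assume that $a$ is generic.}

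This has two consequences. First, the validity of a frame can be decided by linear algebra over $E$ from the values $D(S'+Y')$. Second, in a valid frame the coefficients can be chosen with denominators that do not vanish at $a$. To see this, apply Cramer's rule to a square submatrix of $M$ of order $\mathrm{rank}\,M$ which is nonsingular at $a$.

\begin{lemma}\label{lem:corner}
Let $(O,S,I,Y)$ be a valid frame and let $\nu$ be any index. Then $D(S+Y+\nu)$ can be computed from the values
\[
D(S'+Y'+\nu'),\qquad (S',Y')\ne(S,Y),\quad \nu'\le\nu ,
\]
by a number of operations in $E$ polynomial in $N$, $2^{|\nu|}$ and the size of the matrix of the frame.
\end{lemma}
\begin{proof}
We may assume that $\nu_i\le r$ for all $i$, as otherwise the value is zero. Let
\[
\Lambda=E[z,x]\big/\big(z^N,(x_1-a_1)^{\nu_1+1},\dots,(x_m-a_m)^{\nu_m+1}\big).
\]
This ring has dimension at most $2^{|\nu|}N$ over $E$. The characteristic exceeds $r$, so by Taylor's formula, knowing the image of $\partial^{S'+Y'}g$ in $\Lambda$ is the same as knowing $D(S'+Y'+\nu')$ for all $\nu'\le\nu$. Write the image of the matrix of the frame as
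\[
\begin{pmatrix}H&u\\ v&\eta\end{pmatrix},
\]
with row $S$ and column $Y$ last. We know $H$, $u$ and $v$, and we want $\eta$.

Polynomials in $x$ which do not vanish at $a$ are units of $\Lambda$. Hence there are vectors $\alpha,\beta$ over $\Lambda$ with $v=\alpha H$, $\eta=\alpha u$ and $u=H\beta$. Find any $\beta'$ with $H\beta'=u$; this is a linear system over $E$. Then $v\beta'=\alpha H\beta'=\alpha u=\eta$.
\end{proof}

Observe that validity is tested with $\nu=0$ only, while the rule holds for every $\nu$. Observe also that no precision in $z$ is lost.

\subsection{Pools and containers}

Let $\Delta_0=(112s)^8$. Consider a set $C\subseteq[m]$ of size $\Delta>\Delta_0$, and let $q=\lfloor\Delta^{1/4}\rfloor$. A \emph{pool} in $C$ is a set $P=P_1\cup P_2\subseteq C$, where $P_1$ and $P_2$ are disjoint, $|P_1|=q^3$ and $|P_2|=q$. A 4-subset $Z$ of $C\setminus P$ is \emph{reducible} if for some $e\in Z$, with $Y=Z\setminus\{e\}$, the frame
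\begin{equation}\label{eq:frame}
(P_1\cup\{e\},\ \{e\},\ P_2\cup Y,\ Y)
\end{equation}
is valid. The other 4-subsets of $C\setminus P$ are \emph{irreducible}. The pool is \emph{good} if there are fewer than $\Delta^{31/8}/24$ irreducible sets.

\begin{lemma}\label{lem:pool}
A uniformly random pool is good with probability at least $1/2$.
\end{lemma}
\begin{proof}
Choose disjoint sets $P_1,P_2,\{e\},Y$ of sizes $q^3,q,1,3$ in $C$ uniformly at random. Condition on $O=P_1\cup\{e\}$ and $I=P_2\cup Y$. Then $e$ is a uniform element of $O$ and $Y$ is a uniform 3-subset of $I$. By Lemma~\ref{lem:few} and tameness, the frame (\ref{eq:frame}) is invalid with probability at most
\[
s(q+3)^2\left(\frac1{q^3+1}+\frac1{\binom{q+3}3}\right)\le\frac{7s(q+3)^2}{q^3}\le\frac{28s}q .
\]
So the expected number of irreducible sets is at most $(28s/q)\Delta^4/24$. As $q\ge\Delta^{1/4}/2$ and $\Delta>\Delta_0$, we have $56s/q<\Delta^{-1/8}$. Now apply Markov's inequality.
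\end{proof}

\begin{lemma}\label{lem:container}
Given a good pool $P$ and its irreducible sets, we can list in polynomial time at most $\Delta^3$ subsets of $C$ with the following properties. Each of them contains $P$ and has size at most $\Delta^{0.99}$, and one of them is $P$. Every set $X\subseteq C\setminus P$ without a reducible subset is contained in one of them.
\end{lemma}
\begin{proof}
Call the irreducible 4-sets \emph{heavy}. For $j=3,2,1,0$ in turn and each $j$-subset $W$ of $C\setminus P$, let $\ext(W)$ be the set of all $i\in C\setminus(P\cup W)$ such that $W\cup\{i\}$ is heavy. Call $W$ heavy if $|\ext(W)|\ge\Delta^{31/32}$, and \emph{light} otherwise. If $\emptyset$ were heavy, then at least $\Delta^{31/8}$ ordered quadruples would form irreducible sets. Since the pool is good, $\emptyset$ is light.

List $P$ and the sets $P\cup W\cup\ext(W)$ for all light $W$. These are at most $\Delta^3$ sets. As $\Delta>2^{54}$, each has size at most
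\[
2\Delta^{3/4}+3+\Delta^{31/32}\le2\Delta^{31/32}\le\Delta^{0.99}.
\]
Given $X$, let $W$ be a maximal light subset of $X$. For $i\in X\setminus W$, the set $W\cup\{i\}$ is heavy: by maximality if $|W|<3$, and by the assumption on $X$ if $|W|=3$. Thus $X\subseteq W\cup\ext(W)$.
\end{proof}

A \emph{container tree} is built as follows. Its root is $[m]$. A node of size at most $\Delta_0$ is a leaf. For every other node we choose a good pool, and take the sets of Lemma~\ref{lem:container} as its children. The depth of the tree is $O(\log\log m)$. By induction, a node of size $\Delta$ has at most $\Delta^3(\Delta^{0.99})^{300}=\Delta^{300}$ leaves below it. Whether a pool is good can be checked from the values of order four. Hence, given these values, a container tree can be built in expected polynomial time.

\subsection{Computing derivatives fast}\label{sec:fast}

Fix an integer $t$. For a node $C$, let $\mathcal N(C)$ be the set of indices of order at most $t$ whose support lies in some leaf of the subtree rooted at $C$. With $\kappa=(\Delta_0+1)^t$, we have $|\mathcal N(C)|\le\kappa|C|^{300}$. A \emph{record} for $(g,N)$ consists of a container tree, with its pools and valid frames (\ref{eq:frame}), and of the values of all indices in $\mathcal N([m])$.

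\begin{theorem}\label{thm:record}
Given a record, any value of order at most $t$ can be computed by $2^{O(\log\kappa\log\log\kappa)}(mN)^{O(1)}$ operations in $E$.
\end{theorem}
\begin{proof}
Throughout the proof, only values of order at most $t$ are considered. We describe a recursive procedure $\mathrm{Eval}(C,\phi,\nu)$. Here $C$ is a node, $\nu$ is supported in $C$, and $\phi$ is an arbitrary index. The procedure is given the values
\[
D(\phi'+\mu),\qquad \phi'\le\phi,\quad\mu\in\mathcal N(C),
\]
and returns $D(\phi+\nu)$. The theorem concerns the case $C=[m]$, $\phi=0$.

If $C$ is a leaf, the answer is among the given values. Otherwise let $P$ be the pool of $C$, and write $\nu=\lambda+\pi$ with $\lambda$ supported in $C\setminus P$ and $\pi$ in $P$. For every $\lambda'\le\lambda$, in increasing order of $|\lambda'|$, we fill in the table
\[
T(\lambda')=\{D(\phi'+\lambda'+\mu):\ \phi'\le\phi,\ \mu\in\mathcal N(P)\}.
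\]
Every index below $\phi'+\lambda'$ is the sum of an index below $\phi'$ and an index below $\lambda'$. This gives the following fact.
\begin{itemize}
\item[$(*)$] Suppose that $T(\lambda'')$ is known for all $\lambda''\le\lambda'$. Then for $\phi'\le\phi$ and any $\pi'$ supported in $P$, we have the input needed by $\mathrm{Eval}(P,\phi'+\lambda',\pi')$, which returns $D(\phi'+\lambda'+\pi')$.
\end{itemize}
Consider an entry $D(\phi'+\lambda'+\mu)$ of $T(\lambda')$.

Suppose first that the support of $\lambda'$ has no reducible subset. By Lemma~\ref{lem:container}, $\lambda'+\mu$ is supported in a child $C'$ of $C$. As $\mathcal N(C')\subseteq\mathcal N(C)$, we may call $\mathrm{Eval}(C',\phi',\lambda'+\mu)$.

Suppose now that the support of $\lambda'$ contains a reducible set $Z$. Apply Lemma~\ref{lem:corner} to its frame and to the index $\phi'+(\lambda'-Z)+\mu$. Each value needed there belongs to an index $Z'+\phi''+\lambda^*+\mu'$, where $Z'\ne Z$ is a 4-subset of $Z\cup P$, $\phi''\le\phi'$, $\lambda^*\le\lambda'-Z$ and $\mu'\le\mu$. This index has order at most $t$, and it equals
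\[
\phi''+\big(\lambda^*+(Z'\cap Z)\big)+\big(\mu'+(Z'\cap P)\big).
\]
The middle term is strictly below $\lambda'$, since $Z'\cap Z\ne Z$. The last term is supported in $P$. So $(*)$ supplies the value.

When all tables are filled, one more use of $(*)$ gives $D(\phi+\lambda+\pi)$.

It remains to count the calls. Let $|C|=\Delta$. There are at most $2^t$ pairs $(\phi',\lambda')$ and at most $\kappa\Delta^{300}$ indices $\mu$, and each entry makes at most $2^t\Delta^4$ calls. Thus a call at $C$ makes at most $\kappa^2\Delta^{305}$ calls at children of $C$. In a tree of depth $h$, each level therefore receives at most $\kappa^{2h}m^{305/(1-0.99)}$ calls. Finally, $h=O(\log\log m)$ gives $\kappa^{2h}\le(\ln m)^y\le y!\,m$ for an integer $y=O(\log\kappa)$.
\end{proof}

\subsection{Main result for Minimum Weight Monomial}

In the next theorem an evaluation of $f$ counts as one step, and the length of the input is $m+L+\log|F|$, where $L$ is the bit length of the largest weight.

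\begin{theorem}\label{thm:main}
Let $F$ have characteristic greater than $r$. For $s$-tame polynomials of degree at most $r$ in each variable, MWM can be solved by a randomized algorithm in time $O^*(2^{(rs)^{O(1)}})$.
\end{theorem}
\begin{proof}
We test whether $f=0$ by evaluating it at a random point of a large extension field, so assume that $f\ne0$. It suffices to compute the minimum weight. Indeed, replace $w_i$ by $w_i(r+1)^m+(r+1)^{i-1}$. Then the last $m$ digits of the new minimum, in base $r+1$, are the exponents of an optimal monomial.

For $c\in\N^m$, let $v(c)$ be the minimum weight of a monomial of $f$ under the weights $c$, and let
\[
g_c(z,x)=z^{-v(c)}f(z^{c_1}x_1,\dots,z^{c_m}x_m).
\]
Then $g_c\in F[z,x]$ and $g_c(0,x)\ne0$. By (D2) and (D3), $g_c$ is $s$-tame over $F(z)$.

We move from $c=0$ to $c=w$ by reading the bits of the weights, most significant first. For each bit position we \emph{double} $c$, and then \emph{increment} by one, in turn, each coordinate whose weight has a one in that position. Each vector $c$ on the way gets a precision $N$. At the start and after each doubling we set $N=2rm+2$, and each increment lowers $N$ by $r$. Thus $N\ge rm+2$ at all times.

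The resulting pairs $(g_c,N)$ depend only on $f$ and $w$, and there are at most $L(m+1)+1$ of them. There are at most $5^m$ frames. So a point is generic for one pair if it avoids the zeros of at most $4\cdot5^m+1$ nonzero polynomials, each of degree at most $2^mNrm$. By the Schwartz--Zippel lemma \cite{Sch,Zip}, we can choose $E$ with $\log|E|=O(m+\log(rL|F|))$ so that a random $a\in E^m$ is generic for all pairs with probability at least $9/10$. We assume that this happens.

Let $t=r\Delta_0+r$. We maintain $v(c)$ and a record for $(g_c,N)$, using the following fact.
\begin{itemize}
\item[$(**)$] A record can be built from $\kappa\, m^{O(1)}$ values of order at most $t-r$.
\end{itemize}
Indeed, the tree needs only the values of order four. An index supported in a leaf and of order greater than $t-r=r\Delta_0$ has a coordinate greater than $r$, so its value is zero.

It remains to show how to compute the values of order at most $t-r$ at each stage.

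\emph{Start.} Here $v(0)=0$ and $g_0=f$. A value is found by interpolation in the variables of its support, from at most $(r+1)^t$ evaluations of $f$.

\emph{Doubling.} We have $v(2c)=2v(c)$ and $g_{2c}(z,x)=g_c(z^2,x)$. Theorem~\ref{thm:record} gives any value for $g_c$ modulo $z^{rm+1}$, and hence the same value for $g_{2c}$ modulo $z^{2rm+2}$.

\emph{Increment.} Let $c'$ arise from $c$ by increasing $c_e$, and let $\delta=v(c')-v(c)$. Then $0\le\delta\le r$, and substituting $zx_e$ for $x_e$ in $g_c$ gives $z^\delta g_{c'}$. With $1_e$ denoting the $e$th unit vector, Taylor's formula yields
\begin{equation}\label{eq:inc}
z^\delta(\partial^\nu g_{c'})(z,a)=z^{\nu_e}\sum_{j=0}^r\frac{((z-1)a_e)^j}{j!}\,(\partial^{\nu+j1_e}g_c)(z,a).
\end{equation}
For $|\nu|\le t-r$, Theorem~\ref{thm:record} gives the right-hand side modulo $z^N$, where $N$ is the precision of $c$. Since $g_{c'}(0,a)\ne0$ and $N>r$, the case $\nu=0$ reveals $\delta$, and so $v(c')$. Dividing (\ref{eq:inc}) by $z^\delta$ gives the values for $g_{c'}$ modulo $z^{N-r}$, as required.

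After each stage we discard the old record, so every stage obeys the same time bound. As $\log\kappa=(rs)^{O(1)}$, the expected time is as claimed. We stop the algorithm if it runs ten times longer than this bound.
\end{proof}

\begin{theorem}\label{thm:det}
Let $A_0,\dots,A_m$ be square matrices over the integers, or over a finite field of characteristic greater than $r$, and let $A_1,\dots,A_m$ have rank at most $r$. A minimum weight monomial of $\det(A_0+\sum_ix_iA_i)$ can be found by a randomized algorithm in time $O^*(2^{r^{O(1)}})$.
\end{theorem}
\begin{proof}
For a finite field, combine Lemma~\ref{lem:det} and Theorem~\ref{thm:main}. Over the integers, the coefficient of a fixed optimal monomial has polynomially many bits. A random prime greater than $r$ from a sufficiently large polynomial range divides it with probability at most $1/10$. Reduction modulo such a prime creates no new monomial.
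\end{proof}

\subsection{The Pfaffian case}

The dependence on $s$ is much better for the sums which arise from matchings. A \emph{read-once Pfaffian} is a polynomial $\pf(A_0+\sum_ix_iA_i)$, where all matrices are skew-symmetric with zero diagonal and $A_1,\dots,A_m$ have rank at most two. Such a polynomial is multilinear. A product of two of them in disjoint sets of variables is again one. So is, up to sign, a determinant with coefficient matrices of rank one, since $\det A=\pm\pf\left(\begin{smallmatrix}0&A\\-A^T&0\end{smallmatrix}\right)$.

We say that a multilinear polynomial $f$ has \emph{width} at most $s$ if
\[
\dim_d(f,I)\le s\sum_{j=0}^d\binom{2|I|}{2j}\qquad\mbox{for all $d$ and $I$.}
\]
Taking $d=1$ shows that such a polynomial is $2s$-tame.

\begin{lemma}\label{lem:pf}
A linear combination of $s$ read-once Pfaffians has width at most $s$.
\end{lemma}
\begin{proof}
By (D1)--(D3) it suffices to consider one Pfaffian $f$, where $A_0$ has independent indeterminates above the diagonal. Then $B=A_0+\sum_{i\notin I}x_iA_i$ is invertible. Write $\sum_{i\in I}x_iA_i=UXU^T$, where $U$ is constant and $X$ is block diagonal with blocks $\left(\begin{smallmatrix}0&x_i\\-x_i&0\end{smallmatrix}\right)$, $i\in I$. Let $G=U^TB^{-1}U$. The two Schur complements of $\left(\begin{smallmatrix}B&U\\-U^T&X^{-1}\end{smallmatrix}\right)$ give
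\[
f=\pm\pf(B)\,\pf(X^{-1}+G)\prod_{i\in I}x_i .
\]
For $Z\subseteq[2|I|]$ of even size, let $p_Z$ be $\prod_{i\in I}x_i$ times the Pfaffian of $X^{-1}+G$ with the rows and columns in $Z$ deleted. Only $G$ depends on the variables outside $I$. So the derivative of $p_Z$ in such a variable is a $K_I$-linear combination of the $p_{Z'}$ with $|Z'|=|Z|+2$. Hence each $\partial^Sf$ with $|S|=d$ lies in the $K_I$-span of the $p_Z$ with $|Z|\le2d$.
\end{proof}

\begin{theorem}\label{thm:pf}
For polynomials of width at most $s$, $s\ge4$, over any finite field, MWM can be solved by a randomized algorithm in time $O^*(2^{O(\log^2s\,\log\log s)})$.
\end{theorem}
\begin{proof}
We run the algorithm of Theorem~\ref{thm:main} with $r=1$ and tameness $2s$, but with $t=(2^{14}+32)d$, where $d=\lceil\log_2s\rceil$. Then $\log\kappa=O(\log^2s)$, which gives the stated time. By (D2) and (D3), every $g_c$ has width at most $s$.

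The choice of $t$ was used only in $(**)$. So it suffices to compute a value of order $t$ from the values of smaller order on its support. The value is zero unless its index is a set $X$. Split $X$ into sets $O$ and $I$ with $|O|=2^{14}d$ and $|I|=32d$, and consider the frames with $|S|=d$ and $|Y|=16d$. Their matrix has at least $2^{14d}$ rows and at least $2^{16d}$ columns. On the other hand,
\[
\dim_d(g_c,I)\le2^d\sum_{j=0}^{2d}\binom{64d}j\le2^d(32\mathrm e)^{2d}<2^{14d}.
\]
By Lemma~\ref{lem:few} one of these frames is valid. We find it by testing them all, using values of order $17d<t$.

Now apply Lemma~\ref{lem:corner} with $\nu=X-S-Y$. Every index whose value is needed is supported in $X$, has order at most $t$, and differs from $X$. If its order is $t$, then one of its coordinates is at least two, and its value is zero. Thus $D(X)$ is obtained from values of order less than $t$ by $2^{O(t)}N^{O(1)}$ operations.
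\end{proof}

\section{Postman, Matching and Path Problems}\label{sec:app}

In this section all fields are finite and of characteristic two, and edge weights are arbitrary nonnegative integers. For the postman problem we use the following construction, whose correctness does not depend on the size of $\ell$.

\begin{proposition}[{\cite[Section 2]{GWY}}]\label{prop:gwy}
From an instance of the directed \textsc{Rural Postman Problem} with $k$ components one can construct, in time $O^*(2^k)$, a set of variables with weights in $\{0,\dots,\ell+1\}$ and matrices $A_J$, $J\subseteq[k]$, with the following properties. Each entry is a sum of variables, and each variable occurs at most once in $A_J$ and $A_{[k]\setminus J}$ together. The instance is positive if and only if
\[
Q=\sum_{J\subseteq[k]\setminus\{1\}}\det A_J\,\det A_{[k]\setminus J}
\]
has a monomial of weight at most $\ell$ over $\mathrm{GF}(2)$, where non-square matrices have determinant zero. The same holds for the undirected problem, with Pfaffians in place of determinants and with occurrences counted above the diagonal.
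\end{proposition}

By Lemma~\ref{lem:pf}, $Q$ has width at most $2^k$, and it can be evaluated in time $O^*(2^{O(k)})$. Theorem~\ref{thm:pf} gives the following.

\begin{theorem}\label{thm:rpp}
The directed and the undirected \textsc{Rural Postman Problem} with $k$ components and arbitrary $\ell$ can be solved by a randomized algorithm in time $O^*(2^{O(k^2\log k)})$.
\end{theorem}

We turn to problems with a matroid constraint.

\problem{Spanning Matching (Spanning Path)}
{An undirected graph $G$ in which every edge $e$ has a weight and a vector $b_e\in F^k$, $k\ge1$ (and two distinct vertices $v_0,v_1$).}
{Find a perfect matching (a path from $v_0$ to $v_1$) of minimum weight among those whose vectors span $F^k$.}

With unit and zero vectors, the first problem contains conjoining matching \cite{GWY,Sorge}, in bipartite and in general graphs. The second contains the problem of a shortest cycle through $k+1$ given edges \cite{BHT}: delete one of them, and let $v_0,v_1$ be its ends.

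We use the determinantal sieve of Eiben, Koana and Wahlstr\"om \cite{EKW}. Let $f(x,y)$ be a polynomial with a variable $y_e$ for each edge $e$. Let $f_S(x)$ be the coefficient of $y^S$ in $f$, and let $b_S$ be the matrix with columns $b_e$, $e\in S$. Define
\[
f^*=\sum_{|S|=k}\det(b_S)\,f_S(x)\,y^S .
\]

\begin{lemma}\label{lem:sieve}
We have $\dim_d(f^*,I)\le2^k(k+1)\dim_d(f,I)$ for all $d$ and $I$. Moreover, $f^*$ can be evaluated using $2^k(\deg f+1)$ evaluations of $f$.
\end{lemma}
\begin{proof}
For $J\subseteq[k]$, let $b_e(J)$ be the sum of the coordinates of $b_e$ in $J$. Let $f^J(\tau)$ be obtained from $f$ by substituting $\tau b_e(J)y_e$ for each $y_e$. By Ryser's formula, $\sum_Jb_{e_1}(J)\cdots b_{e_k}(J)$ is the permanent of $(b_{e_1},\dots,b_{e_k})$. In characteristic two this is the determinant, which vanishes if an edge is repeated. Hence $f^*$ is the coefficient of $\tau^k$ in $\sum_Jf^J(\tau)$, and it can be evaluated by interpolation.

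The divided difference
\[
\sum_{i=0}^k\frac{f^J(\tau_i)}{\prod_{j\ne i}(\tau_i-\tau_j)}
\]
is a polynomial in $\tau_0,\dots,\tau_k$. Its value at zero is the coefficient of $\tau^k$ in $f^J(\tau)$. The bound now follows from (D1)--(D3).
\end{proof}

\begin{theorem}\label{thm:span}
\textsc{Spanning Matching} can be solved by a randomized algorithm in time $O^*(2^{O(k^2\log k)})$, and \textsc{Spanning Path} in time $O^*(2^{2^{O(k)}})$.
\end{theorem}
\begin{proof}
For matchings, let $f$ be the Pfaffian of the Tutte matrix of $G$ with $x_e+y_e$ in the place of edge $e$. Give both variables the weight of $e$. The monomials of $f^*$ are $x^{M\setminus S}y^S$, where $M$ is a perfect matching and the vectors of $S\subseteq M$ form a basis. By Lemmas~\ref{lem:pf} and~\ref{lem:sieve}, $f^*$ has width at most $2^k(k+1)$, and Theorem~\ref{thm:pf} applies.

For paths, replace every edge $e$ by a path of three edges with middle edge $u_eu'_e$. One outer edge gets the weight of $e$, and the other two edges get weight zero. Let $V$ be the vertex set of this graph. Add a new vertex $o$, joined to all of $V$ by edges of weight zero. Let $B$ be the vertex--edge incidence matrix of the resulting graph without the row of $o$. Let $X$ be the diagonal matrix of edge variables, each having the weight of its edge. To $BXB^T$ add a variable $y_e$ of weight zero in the positions $(u_e,u'_e)$ and $(u'_e,u_e)$, for each edge $e$ of $G$. Delete row $v_0$ and column $v_1$, and let $f$ be the determinant.

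The coefficient matrices have rank one for the $x$-variables and rank two for the $y$-variables. So $f^*$ is multilinear, and it is $5\cdot2^k(k+1)$-tame by Lemmas~\ref{lem:det} and~\ref{lem:sieve}. Thus Theorem~\ref{thm:main} applies with $r=1$. It remains to identify the monomials of $f_S$.

Call $\{v_0,v_1\}$ and $\{u_e,u'_e\}$, $e\in S$, the \emph{special pairs}, and call their vertices \emph{terminals}. The coefficient $f_S$ is a sum over all partitions $(T_0,T_1)$ of the terminals which split every special pair and have $v_0\in T_0$. The summand is the minor of $BXB^T$ without the rows $T_0$ and the columns $T_1$. By the Cauchy--Binet formula, this minor equals $\sum_\Phi x^\Phi$, where $\Phi$ ranges over the spanning forests in which every tree has exactly one vertex of $T_0\cup\{o\}$ and exactly one vertex of $T_1\cup\{o\}$.

In such a forest the tree of $o$ has no terminal, and every other tree has exactly two. These pairs of terminals, together with the special pairs, form some number $\gamma$ of disjoint even cycles, where a cycle may have length two. The forest is counted once for each proper 2-colouring $(T_0,T_1)$ of the cycles with $v_0\in T_0$, that is, $2^{\gamma-1}$ times. Hence it survives if and only if $\gamma=1$.

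If $\gamma=1$, then the paths joining the two terminals of each tree, together with the edges $u_eu'_e$, $e\in S$, form a path from $v_0$ to $v_1$. It corresponds to a path of $G$ which contains $S$ and weighs at most as much as $\Phi$. Conversely, take a path of $G$ from $v_0$ to $v_1$ containing $S$. Subdivide it, remove the middle edges of $S$, and join every vertex of $V$ off the path to $o$. This is a forest of the same weight with $\gamma=1$. So a minimum weight monomial of $f^*$ yields an optimal path.
\end{proof}

\section{Discussion}\label{sec:dis}

The following questions remain open.
\begin{itemize}
\item Can the \textsc{Rural Postman Problem} with arbitrary weights be solved in time $O^*(2^k)$, or at least $O^*(2^{O(k)})$? The latter would follow if the time in Theorem~\ref{thm:pf} could be made polynomial in $s$. Also, the degree of the polynomial hidden in our bounds is an absolute constant but a very large one. We have not tried to reduce it.

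\item Is there a deterministic FPT algorithm? Our proof needs a generic point. At other points a frame may pass the test for validity although the rule of Lemma~\ref{lem:corner} fails for it. The deterministic identity tests which follow from the recent lower bounds for the permanent \cite{Goel} take superpolynomial time, so they do not answer this question even for small weights.
\end{itemize}

\end{document}
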